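\documentclass[reqno,12pt]{article}
\usepackage[a4paper,textwidth=425pt,textheight=650pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\fa{\mathfrak{a}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fk{\mathfrak{k}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\fu{\mathfrak{u}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cusp{\mathrm{cusp}}
\def\ds{\mathrm{ds}}
\def\ad{\mathrm{ad}}
\def\Re{\mathrm{Re}\,}

\title{Horospheres and $K$-invariant cusp forms\\ in split rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-15pt}

\begin{abstract}
Van den Ban, Kuit and Schlichtkrull proved that a reductive symmetric space of split rank one has no non-zero $K$-invariant cusp forms, and that all its discrete series are cuspidal precisely when none of them is $K$-spherical. We give a short proof based on positivity. Its main point is that a real $K$-invariant function in the discrete spectrum has constant sign on a distant horosphere. We also obtain a criterion in terms of root multiplicities, and recover multiplicity one for the $K$-spherical discrete series.
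\end{abstract}

\section*{Introduction}

Cusp forms on a reductive symmetric space $G/H$ of split rank one were defined by van den Ban and Kuit \cite{BK}, after a proposal of Flensted-Jensen had been tested on hyperbolic spaces in \cite{AFS,AF}. They are the functions $\phi$ in the Schwartz space $\cC(G/H)$ for which
$$
\cR_Q\phi(g):=\int_{N_Q/N_Q\cap H}\phi(gnH)\,dn\qquad(g\in G)
$$
vanishes for all $\fh$-compatible minimal parabolic subgroups $Q$, with $N_Q$ the unipotent radical of $Q$. Denote the space of cusp forms by $\cC_\cusp(G/H)$. Fix a maximal compact subgroup $K$ that is stable under the involution of $G/H$, and denote by $\cC_\ds(G/H)$ the closed subspace of $\cC(G/H)$ spanned by the $K$-finite generalized matrix coefficients of the discrete series. In \cite{BK} it was proved that the above integrals converge and that
\begin{equation}\label{eq inclusion}
\cC_\cusp(G/H)\subseteq\cC_\ds(G/H).
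\end{equation}

For a group, Harish-Chandra showed that (\ref{eq inclusion}) is an equality. For hyperbolic spaces it can be strict. The question of when equality holds was answered by van den Ban, Kuit and Schlichtkrull \cite[Theorem 1]{BKS}. We state their theorem with an additional condition (iii). It involves the integers $p,q\geq0$, defined in Section \ref{Section Notation}, for which the invariant measure on $G/H$ has radial density $|\sinh t|^p(\cosh t)^q$.

\begin{Thm}\label{Main theorem}
Let $G/H$ be of split rank one. Then
\begin{equation}\label{eq no cusp forms}
\cC_\cusp(G/H)^K=\{0\},
\end{equation}
and the following three conditions are equivalent.
\begin{enumerate}[(i)]
\item $\cC_\ds(G/H)=\cC_\cusp(G/H)$;
\item $\cC_\ds(G/H)^K=\{0\}$;
\item $q\leq p+2$.
\end{enumerate}
\end{Thm}

In \cite{BKS} the identity (\ref{eq no cusp forms}) is obtained by comparing the residues of two families of Eisenstein integrals, by means of a partial $c$-function and the residue formula for the discrete part of the Plancherel decomposition. We replace this by a sign argument. A non-zero real function in $\cC_\ds(G/H)^K$ has no zeros outside a compact set. Some horosphere $gN_QH/H$ misses that set. As the horosphere is connected, the function has constant sign on it, and so its integral is not zero.

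The implication (ii)$\Rightarrow$(i) is quoted in \cite{BKS} from \cite[Theorem 8.22]{BK}, which also rests on the residue calculus. We prove it directly, from a differential inequality for $(\cosh t)^{-\nu}$. Like \cite{BKS}, we take as known the basic properties of $\cR_Q$ and the inclusion (\ref{eq inclusion}), whose proofs in \cite{BK} do use harmonic analysis on $G/H$. No other result of \cite{BK}, and no result of \cite{BKS}, is used.

The closest precedent for the sign argument is in \cite{AFS}. It is observed there that a discrete series containing a positive function cannot be cuspidal, and the remaining spherical discrete series of the real hyperbolic spaces are treated by explicit calculation. For those spaces the criterion (iii) is contained in \cite[Theorem 5.3]{AFS}. The idea of controlling all $K$-types through a $K$-invariant majorant comes from \cite{BK}.

Our argument also gives \cite[Theorem 2]{BKS}, which is a special case of a multiplicity one statement in \cite{Bien}.

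\begin{Thm}\label{Thm multiplicity}
If $G/H$ is of split rank one, then no $K$-spherical discrete series representation occurs more than once in $L^2(G/H)$.
\end{Thm}

Section \ref{Section Notation} fixes notation and states the results that we quote. Sections \ref{Section Horospheres} and \ref{Section Eigenfunctions} supply the two ingredients of the sign argument. Theorems \ref{Main theorem} and \ref{Thm multiplicity} are proved in Sections \ref{Section Proof} and \ref{Section Multiplicity}.

\section{Notation and preliminaries}\label{Section Notation}

Let $G$ be a reductive group in the Harish-Chandra class with an involution $\sigma$, and let $H$ be an essentially connected open subgroup of $G^\sigma$. Let $K=G^\theta$, where $\theta$ is a Cartan involution commuting with $\sigma$. The eigenspace decompositions for $\sigma$ and $\theta$ are written $\fg=\fh\oplus\fq=\fk\oplus\fp$. By assumption a maximal abelian subspace $\fa_\fq$ of $\fp\cap\fq$ is a line. Extend it to a maximal abelian subspace $\fa=\fa_\fq\oplus\fa_\fh$ of $\fp$, with $\fa_\fh\subseteq\fh$, and let $A$, $A_\fq$, $A_\fh$ be the corresponding connected groups.

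If $\fa_\fq$ is central, we put $p=q=0$. Then $A_\fq$ acts by a unitary character in every irreducible unitary representation, so there is no discrete series, and by (\ref{eq inclusion}) nothing remains to be proved. We exclude this case from now on.

The roots of $\fa_\fq$ in $\fg$ are $\pm\alpha$ and possibly $\pm2\alpha$. Let $m_j^\pm$ be the dimension of the $\pm1$-eigenspace of $\sigma\theta$ in $\fg_{j\alpha}$. It is well known that $m_2^->0$ implies $m_1^+=m_1^-$. Indeed, if $0\neq Z\in\fg_{2\alpha}$ and $\sigma\theta Z=-Z$, then $Z$, $\theta Z$ and $\fa_\fq$ span a copy of $\mathfrak{sl}_2(\R)$ for which $\fg_{\pm\alpha}$ are the spaces of weight $\pm1$. Thus $\ad(Z)\circ\theta$ is a bijection of $\fg_\alpha$ that anticommutes with $\sigma\theta$.

Define $Y\in\fa_\fq$, up to sign, and the integers $p,q$ by
$$
\begin{array}{llll}
|\alpha(Y)|=1,&p=m_1^++m_2^+,&q=m_1^-+m_2^+&\quad\mbox{if }m_2^-=0,\\[3pt]
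|\alpha(Y)|=\frac12,&p=m_1^++m_2^+,&q=m_2^-&\quad\mbox{if }m_2^->0.
\end{array}
$$
Put $a_t=\exp(tY)$ and $\rho=(p+q)/2$. Then $2\rho$ is the sum of the positive eigenvalues of $\ad(Y)$. Fix a symmetric form $B$ on $\fg$, invariant under $G$, $\sigma$ and $\theta$, such that $-B(\cdot,\theta\,\cdot)$ is an inner product and $B(Y,Y)=1$. Let $\Omega$ be its Casimir element and put $D=\Omega+\rho^2$.

We use polar coordinates; see \cite{FJ} or \cite[Section 2]{PS}. One has $G=KA_\fq H$, and the invariant measure of $G/H$ at $ka_tH$ is a multiple of $J(t)\,dk\,dt$, where
$$
J(t)=\prod_{j=1,2}|\sinh j\alpha(tY)|^{m_j^+}\big(\cosh j\alpha(tY)\big)^{m_j^-}
=\mathrm{const}\cdot|\sinh t|^p(\cosh t)^q .
$$
On $K$-invariant functions $\Omega$ acts by $J^{-1}\partial_tJ\partial_t$ for $t\neq0$. Hence $D$ acts by
$$
L:=\partial_t^2+(p\coth t+q\tanh t)\,\partial_t+\rho^2 .
$$

Let $|g|$ be the distance from $gK$ to $eK$ in $G/K$, and put $r(gH)=\frac12|g\sigma(g)^{-1}|$. Then $r^2$ is smooth on $G/H$, and
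\begin{equation}\label{eq r}
r(ka_tH)=|t|,\qquad|r(gx)-r(x)|\leq|g|\qquad(k\in K,\ g\in G,\ x\in G/H).
\end{equation}
The space $\cC(G/H)$ consists of the smooth functions all of whose left derivatives by $U(\fg)$ are $O\big((1+r)^{-N}e^{-\rho r}\big)$ for every $N$. The $K$-finite generalized matrix coefficients of the discrete series are the $K$-finite vectors in the irreducible closed subspaces of $L^2(G/H)$. Each such function $\phi$ is an eigenfunction of the center $Z(\fg)$ of $U(\fg)$. By the asymptotic theory of \cite{Ban}, it belongs to $\cC(G/H)$ and satisfies
\begin{equation}\label{eq decay}
|\phi|\leq Ce^{-(\rho+\delta)r}\qquad\mbox{for some }C,\delta>0.
\end{equation}

Let $Q=MAN_Q$ be a minimal parabolic subgroup containing $A$. Write $\rho_Q$ for the half sum, with multiplicities, of the roots of $\fa$ in $\fn_Q$, and $\rho_{Q,\fh}$ for the part of this sum that comes from roots vanishing on $\fa_\fq$. One calls $Q$ $\fh$-compatible if $\rho_{Q,\fh}$ has non-negative inner product with all roots in $\fn_Q$. The set $\cP_\fh(A)$ of these $Q$ is non-empty, and $\cC_\cusp(G/H)$ is the common kernel of the corresponding transforms $\cR_Q$. Besides (\ref{eq inclusion}), which is \cite[Theorem 8.20]{BK}, we quote the following.

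\begin{Prop}[{\cite[Sections 2.2 and 7.5]{BK}}]\label{Prop convergence}
Let $Q\in\cP_\fh(A)$. The integral defining $\cR_Q\phi$ converges absolutely for $\phi\in\cC(G/H)$, and $\cR_Q$ is a continuous $G$-equivariant map $\cC(G/H)\to C^\infty(G/N_Q)$. Furthermore,
\begin{equation}\label{eq A_h}
\cR_Q\phi(gb)=b^{\rho_{Q,\fh}-\rho_Q}\,\cR_Q\phi(g)\qquad(g\in G,\ b\in A_\fh).
\end{equation}
\end{Prop}

\section{Distant horospheres}\label{Section Horospheres}

The next lemma says that the horospheres $a_sN_QH/H$ go to infinity in at least one direction. It is proved by the usual highest weight argument. Much finer results in this direction are given by the convexity theorem of \cite{BB}.

\begin{Lemma}\label{Lemma horosphere}
Let $Q$ be a minimal parabolic subgroup containing $A$. For a suitable choice of the sign of $Y$ there is a constant $c>0$ such that
$$
r(a_snH)\geq cs\qquad(s\in\R,\ n\in N_Q).
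$$
\end{Lemma}

\begin{proof}
Order the roots of $\fa$ by their values at a generic element of the positive chamber of $\sigma(Q)$. Let $\beta$ be the largest root with $\beta(Y)\neq0$. It is a positive root, and we choose the sign of $Y$ so that $\beta(Y)>0$. Put $\fu=\bigoplus_{\gamma\geq\beta}\fg_\gamma$ and $d=\dim\fu$. Let $\pi$ be the representation of $G$ on $\bigwedge^d\fg$, with the induced inner product, and let $v$ be a unit vector in the line $\bigwedge^d\fu$.

The group $\sigma(N_Q)$ normalizes $\fu$ and acts unipotently, so it fixes $v$. Moreover, $v$ is an $\fa$-weight vector, and its weight $\lambda$ satisfies $\lambda(Y)=\beta(Y)\dim\fg_\beta>0$. For $n\in N_Q$ the vector $\pi(n)v-v$ is a sum of vectors of weights other than $\lambda$, so it is orthogonal to $v$. For $g=a_sn$ we have $g\sigma(g)^{-1}=a_sn\sigma(n)^{-1}a_s$, and therefore
$$
\big\langle\pi\big(g\sigma(g)^{-1}\big)v,v\big\rangle
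=e^{2s\lambda(Y)}\langle\pi(n)v,v\rangle=e^{2s\lambda(Y)}.
$$
On the other hand, if $gH=ka_tH$, then $g\sigma(g)^{-1}=ka_{2t}\sigma(k)^{-1}$. So the left-hand side is at most $e^{2|t|\,\|\pi(Y)\|}$. The lemma follows with $c=\lambda(Y)/\|\pi(Y)\|$.
\end{proof}

Whenever $Q$ is given, we choose the sign of $Y$ as in the lemma. This does not affect $J$, $L$ or $r$.

\section{A formula for the $K$-invariant eigenfunctions}\label{Section Eigenfunctions}

For $\nu\in\C$ and $\varepsilon\in\{0,1\}$ put $f_{\nu,\varepsilon}(t)=(\tanh t)^\varepsilon(\cosh t)^{-\nu}$. If $\varepsilon p=0$, then differentiation gives
\begin{equation}\label{eq L f}
Lf_{\nu,\varepsilon}=(\nu-\rho)^2f_{\nu,\varepsilon}-(\nu+\varepsilon)(\nu+\varepsilon+1-q)\,f_{\nu+2,\varepsilon}.
\end{equation}
Let $U$ be the span of the $f_{\nu,\varepsilon}$ for which $\nu$ is an integer with $\rho<\nu<q$. This is a finite dimensional space of rational functions of $e^t$.

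The following lemma is essentially a classical fact about Jacobi functions; compare \cite{Koo}, \cite[Proposition 3.2]{AFS} and \cite{PS}. We include the proof, since odd functions have to be taken into account.

\begin{Lemma}\label{Lemma eigenfunctions}
Let $\phi$ be a non-zero smooth $K$-invariant function in $L^2(G/H)$ with $D\phi=\mu^2\phi$, where $\mu\in\C$. Then $\phi$ is determined by $\mu^2$ up to a scalar, and the function $f(t)=\phi(a_tH)$ belongs to $U$.
\end{Lemma}

\begin{proof}
As a $K$-invariant eigenfunction of $\Omega$, the function $\phi$ is real analytic by elliptic regularity. It is therefore determined by the values of $f$ for $t>0$. There we use the variable $z=(\cosh t)^{-2}$, in which
$$
L=4(1-z)(z\partial_z)^2-2\big(2\rho+(1-q)z\big)z\partial_z+\rho^2 .
$$
The finite singular points of $Lf=\mu^2f$ are $z=0$ and $z=1$. The first is regular, with exponents $(\rho\pm\mu)/2$. We may assume $\Re\mu\geq0$. Since $J(t)\asymp e^{2\rho t}$ for large $t$, square integrability forces $\Re\mu>0$, and $f$ must be a multiple of the Frobenius solution with exponent $(\rho+\mu)/2$. This proves uniqueness.

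The same argument applies to $f(-t)$, so $f(-t)=(-1)^\varepsilon f(t)$ with $\varepsilon\in\{0,1\}$. By the differential equation, the order of vanishing $l$ of $f$ at $t=0$ satisfies $l(l-1+p)=0$. Hence $\varepsilon p=0$. For $t>0$ write
$$
f=f_{\rho+\mu,\varepsilon}\sum_{k\geq0}c_kz^k=\sum_{k\geq0}c_kf_{\nu_k,\varepsilon},
\qquad\nu_k=\rho+\mu+2k,\quad c_0\neq0.
$$
The sum of the power series is an even analytic function of $t$ near $0$, hence holomorphic at $z=1$. By the differential equation it also extends across the other points of the unit circle. So its radius of convergence exceeds $1$. Now (\ref{eq L f}) gives
$$
4(k+1)(k+1+\mu)\,c_{k+1}=(\nu_k+\varepsilon)(\nu_k+\varepsilon+1-q)\,c_k .
$$
If the series did not terminate, then $c_{k+1}/c_k\to1$, and the radius would be $1$. Thus it terminates, and its last term has $\nu_k=q-1-\varepsilon$. It follows that $f\in U$.
\end{proof}

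\section{Proof of Theorem \ref{Main theorem}}\label{Section Proof}

\begin{proof}[Proof of (\ref{eq no cusp forms})]
Averaging over $K$ shows that the $K$-fixed vectors of the irreducible closed subspaces of $L^2(G/H)$ span a dense subspace of $\cC_\ds(G/H)^K$. As $U$ is finite dimensional, Lemma \ref{Lemma eigenfunctions} implies that $t\mapsto\phi(a_tH)$ lies in $U$ for every $\phi\in\cC_\ds(G/H)^K$.

Suppose that $\phi$ is a non-zero $K$-invariant cusp form. Passing to its real or imaginary part, we may assume that $\phi$ is real. By (\ref{eq inclusion}), $\phi(a_tH)$ is a non-zero rational function of $e^t$. It has finitely many zeros, so there is a $T$ such that $\phi(x)\neq0$ whenever $r(x)>T$.

Take $Q\in\cP_\fh(A)$ and $s>T/c$, with $c$ as in Lemma \ref{Lemma horosphere}. Then $n\mapsto\phi(a_snH)$ has no zeros on the connected group $N_Q$, so it has constant sign. Hence $\cR_Q\phi(a_s)\neq0$, a contradiction.
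\end{proof}

The implication (i)$\Rightarrow$(ii) is immediate from (\ref{eq no cusp forms}). The rest of this section gives the direct proof of (ii)$\Rightarrow$(i), by way of (iii). We use the smooth $K$-invariant functions $F_\nu=(\cosh r)^{-\nu}$, for which (\ref{eq L f}) reads
\begin{equation}\label{eq D F}
DF_\nu=(\nu-\rho)^2F_\nu-\nu(\nu+1-q)F_{\nu+2}.
\end{equation}
Note that (iii) is equivalent to $q-1\leq\rho$.

\begin{proof}[Proof of (ii)$\Rightarrow$(iii)]
Suppose that $q-1>\rho$. Then $F=F_{q-1}$ is square integrable, and it is an eigenfunction of $D$ by (\ref{eq D F}). Let $V$ be the closed invariant subspace of $L^2(G/H)$ generated by $F$. The $K$-averages of the translates of $F$ are multiples of $F$ by Lemma \ref{Lemma eigenfunctions}, so $V^K=\C F$. The projection of $F$ onto a closed invariant subspace of $V$ is $K$-fixed, hence equal to $0$ or $F$. Thus $V$ is irreducible, and $0\neq F\in\cC_\ds(G/H)^K$.
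\end{proof}

For $Q\in\cP_\fh(A)$ and $\psi\in\cC(G/H)^K$ put $\cH\psi(s)=e^{s\rho_Q(Y)}\cR_Q\psi(a_s)$. This transform satisfies the familiar relation (compare \cite{AFS,BK})
\begin{equation}\label{eq intertwining}
\cH(D\psi)=(\cH\psi)''.
\end{equation}
To see this, recall that $\Omega$ acts on functions on $K\backslash G/N_Q\simeq A$ by $a^{-\rho_Q}\circ(\Delta_A-|\rho_Q|^2)\circ a^{\rho_Q}$, where $\Delta_A$ is the Laplacian of $A$. By (\ref{eq A_h}), the function $a^{\rho_Q}\cR_Q\psi(a)$ equals $\cH\psi(s)\,b^{\rho_{Q,\fh}}$ at $a=a_sb$, for $b\in A_\fh$. So it suffices to check that $|\rho_Q|^2=\rho^2+|\rho_{Q,\fh}|^2$. The left-hand side is the same for all positive systems. Take the one that consists of the roots positive on $Y$ and the roots of $\fn_Q$ vanishing on $Y$. The half sum of the former is $\sigma\theta$-invariant, so it vanishes on $\fa_\fh$ and has length $\rho$. The half sum of the latter is $\rho_{Q,\fh}$, which vanishes on $\fa_\fq$. This proves (\ref{eq intertwining}).

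\begin{Lemma}\label{Lemma growth}
Assume (iii) and let $Q\in\cP_\fh(A)$. For every $\mu>0$ there is a constant $C_\mu$ such that
$$
e^{s\rho_Q(Y)}\int_{N_Q/N_Q\cap H}e^{-(\rho+\mu)r(a_snH)}\,dn\leq C_\mu e^{\mu|s|}\qquad(s\in\R).
$$
\end{Lemma}

\begin{proof}
Put $\nu=\rho+\mu$. Since $\nu>q-1$, (\ref{eq D F}) gives $DF_\nu\leq\mu^2F_\nu$. Choose a non-zero left $K$-invariant $\chi\geq0$ in $C_c^\infty(G)$ and put
$$
\psi(x)=\int_G\chi(g)F_\nu(g^{-1}x)\,dg .
$$
By (\ref{eq r}), $\psi$ lies between two positive multiples of $e^{-\nu r}$, and all its left derivatives are $O(e^{-\nu r})$. Thus $\psi\in\cC(G/H)^K$. Since $D$ commutes with translations, $D\psi\leq\mu^2\psi$.

The transform $\cH$ preserves inequalities, so by (\ref{eq intertwining}) the function $h=\cH\psi$ satisfies $h''\leq\mu^2h$. In the identity
$$
h(s)=h(0)\cosh\mu s+h'(0)\frac{\sinh\mu s}{\mu}
+\int_0^s\frac{\sinh\mu(s-t)}{\mu}\,(h''-\mu^2h)(t)\,dt
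$$
the integral is therefore $\leq0$ for both signs of $s$. Hence $h(s)\leq Ce^{\mu|s|}$, and the lemma follows from the lower bound for $\psi$.
\end{proof}

\begin{proof}[Proof of (iii)$\Rightarrow$(i)]
Let $\phi$ be a $K$-finite vector in an irreducible closed subspace of $L^2(G/H)$, and let $Q\in\cP_\fh(A)$. By (\ref{eq inclusion}) and the continuity of $\cR_Q$, it is enough to show that $\cR_Q\phi=0$. In view of (\ref{eq A_h}) and $G=KA_\fq A_\fh N_Q$, this amounts to the vanishing, for each $k\in K$, of
$$
u(s)=e^{s\rho_Q(Y)}\cR_Q\phi(ka_s).
$$

The function $\cR_Q\phi$ is an eigenfunction of $Z(\fg)$. On right $N_Q$-invariant functions $Z(\fg)$ acts through the Harish-Chandra homomorphism into $Z(\fm+\fa)$, and $Y$ is integral over the image of this homomorphism. So $u$ satisfies a non-trivial linear differential equation with constant coefficients. It is thus a finite sum $\sum_jP_j(s)e^{\xi_js}$, with distinct $\xi_j\in\C$ and non-zero polynomials $P_j$.

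Take $\delta$ as in (\ref{eq decay}) and let $0<\mu<\delta$. Then $|\phi|\leq Ce^{-(\delta-\mu)r}e^{-(\rho+\mu)r}$. Applying Lemma \ref{Lemma horosphere} to the first exponential and Lemma \ref{Lemma growth} to the second, we find
$$
|u(s)|\leq C\,C_\mu\,e^{-(\delta-\mu)c\max(s,0)}\,e^{\mu|s|}\qquad(s\in\R).
$$
For small $\mu$ this shows that $u(s)\to0$ as $s\to+\infty$, so all $\Re\xi_j<0$. It also shows that $u(s)=O(e^{\mu|s|})$ as $s\to-\infty$, for arbitrarily small $\mu>0$, so all $\Re\xi_j\geq0$. Hence the sum is empty and $u=0$.
\end{proof}

\section{Multiplicity one}\label{Section Multiplicity}

\begin{proof}[Proof of Theorem \ref{Thm multiplicity}]
Suppose that $L^2(G/H)$ contains two orthogonal copies of an irreducible $K$-spherical representation. Choose a non-zero $K$-fixed vector in each copy. These two functions are eigenfunctions of $D$ with the same eigenvalue, so they are proportional by Lemma \ref{Lemma eigenfunctions}. This contradicts their orthogonality.
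\end{proof}

\begin{thebibliography}{99}

\bibitem{AF}
N.~B. Andersen and M.~Flensted-Jensen,
\emph{Cuspidal discrete series for projective hyperbolic spaces},
arXiv:1209.3124.

\bibitem{AFS}
N.~B. Andersen, M.~Flensted-Jensen and H.~Schlichtkrull,
\emph{Cuspidal discrete series for semisimple symmetric spaces},
J. Funct. Anal. \textbf{263} (2012), 2384--2408.

\bibitem{BB}
D.~B\u{a}libanu and E.~P. van den Ban,
\emph{Convexity theorems for semisimple symmetric spaces},
Forum Math. \textbf{28} (2016), 1167--1204.

\bibitem{Ban}
E.~P. van den Ban,
\emph{Asymptotic behaviour of matrix coefficients related to reductive symmetric spaces},
Indag. Math. \textbf{49} (1987), 225--249.

\bibitem{BK}
E.~P. van den Ban and J.~J. Kuit,
\emph{Cusp forms for reductive symmetric spaces of split rank one},
Represent. Theory \textbf{21} (2017), 467--533; arXiv:1511.05793.

\bibitem{BKS}
E.~P. van den Ban, J.~J. Kuit and H.~Schlichtkrull,
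\emph{$K$-invariant cusp forms for reductive symmetric spaces of split rank one},
Forum Math. \textbf{31} (2019); arXiv:1806.08248.

\bibitem{Bien}
F.~V. Bien,
\emph{$\mathcal D$-modules and spherical representations},
Mathematical Notes 39, Princeton University Press, 1990.

\bibitem{FJ}
M.~Flensted-Jensen,
\emph{Discrete series for semisimple symmetric spaces},
Ann. of Math. \textbf{111} (1980), 253--311.

\bibitem{Koo}
T.~H. Koornwinder,
\emph{Jacobi functions and analysis on noncompact semisimple Lie groups},
in: Special functions: group theoretical aspects and applications, Reidel, 1984, 1--85.

\bibitem{PS}
S.~Pusti and I.~Sitiraju,
\emph{$L^r$-Schwartz spaces on split rank one semisimple symmetric spaces},
arXiv:2605.01252.

\end{thebibliography}

\end{document}
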